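# A short proof of the Fomin–Zelevinsky factorization formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Zelevinsky expressed the factorization parameters of an element of a double Bruhat cell as monomials in generalized minors of its twist. We prove their theorem, for all semisimple groups and all double reduced words at once, from the Bruhat decomposition and one identity in $SL_2$. The idea is that cutting the given product in two yields a triangular decomposition of the translated twist.

## 1. The theorem

We follow the notation of [FZ] and its published numbering.

Let $G$ be a simply connected complex semisimple group of rank $r$, with opposite Borel subgroups $B=HN$ and $B_-=HN_-$ and Weyl group $W$. Let $\alpha_i,h_i,\omega_i$ be the simple roots, simple coroots and fundamental weights, and put $a_{ij}=\alpha_j(h_i)$. The homomorphisms $\varphi_i:SL_2\to G$ give elements

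$$
x_i(t)=\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
x_{\bar i}(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
t^{h_i}=\varphi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
\bar s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

For $w\in W$, let $\overline w$ be the product of the $\bar s_i$ along a reduced word. The element denoted $\overline{\overline{w^{-1}}}$ in [FZ] is $\overline w^{\,-1}$.

For $g\in G_0=N_-HN$, write $g=[g]_-[g]_0[g]_+$. The principal minor $\Delta^{\omega_i}$ is the regular function on $G$ that equals $[g]_0^{\omega_i}$ on $G_0$. Let $\theta$ be the automorphism of $G$ that inverts $H$ and exchanges $x_i(t)$ with $x_{\bar i}(t)$. The *twist* of $x\in G^{u,v}=BuB\cap B_-vB_-$ is

$$
x'=\Big([\overline u^{\,-1}x]_-^{-1}\;\overline u^{\,-1}\,x\,\overline{v^{-1}}\;[x\,\overline{v^{-1}}]_+^{-1}\Big)^{\theta}.
\tag{1}
$$

A *double reduced word* $\mathbf i=(i_1,\dots,i_m)$ for $(u,v)$ is a shuffle of a reduced word for $u$ in the letters $\bar1,\dots,\bar r$ with a reduced word for $v$ in the letters $1,\dots,r$. Put $|i|=|\bar i|=i$, and append the letters $i_{m+j}=\bar j$ for $1\le j\le r$. Define the following.

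- $\varepsilon_k$ is $1$ if $i_k$ is unbarred or $k=0$, and is $0$ otherwise.
- $k^-$ is the largest $l<k$ with $|i_l|=|i_k|$, or $0$ if there is none.
- $\chi(k,l)$ is $1$ if $k<l$ and $\varepsilon_k=\varepsilon_l$, is $\frac12$ if $k=l$, and is $0$ otherwise.
- $u_{\ge k}=s_{|i_m|}^{1-\varepsilon_m}\cdots s_{|i_k|}^{1-\varepsilon_k}$ and $v_{<k}=s_{|i_1|}^{\varepsilon_1}\cdots s_{|i_{k-1}|}^{\varepsilon_{k-1}}$, with $u_{\ge k}=e$ and $v_{<k}=v$ for $k>m$.
- $\Delta_k(g)=\Delta_{k,\mathbf i}(g)=\Delta^{\omega_{|i_k|}}\big(\overline{u_{\ge k}}^{\,-1}\,g\,\overline{v_{<k}}\big)$ for $1\le k\le m+r$.

**Theorem 1** ([FZ, Theorem 1.9]). *Let $x=a\,x_{i_1}(t_1)\cdots x_{i_m}(t_m)\in G^{u,v}$, with $a\in H$ and all $t_k\ne0$. Then all $\Delta_l(x')$ are nonzero, and*

$$
t_k=\prod_{l=1}^{m+r}\Delta_l(x')^{(\chi(k,l^-)-\chi(k,l))\,a_{|i_l|,|i_k|}},
\qquad
a^{\omega_i}=\prod_{\substack{1\le l\le m+r\\ |i_l|=i}}\Delta_l(x')^{\varepsilon_l-\varepsilon_{l^-}}.
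\tag{2}
$$

## 2. Earlier proofs, and what is new

The one-sided case $u=e$ is the Chamber Ansatz. It is due to Berenstein, Fomin and Zelevinsky [BFZ] in type $A$, and to Berenstein and Zelevinsky [BZ1] in general. It was extended to flag varieties by Marsh and Rietsch [MR], to Kac–Moody unipotent cells by Geiss, Leclerc and Schröer [GLS], and to twists of Richardson varieties by Galashin and Lam [GL]. These papers do not treat formula (2) for mixed words.

The simplest complete proof of Theorem 1 that I know in the literature is still the original one. It has four stages:

1. Prove the one-sided case, using affine coordinates on Schubert cells.
2. Introduce "$y$-coordinates" on $G^{u,v}$, compute the twist and its inverse, and deduce (2) for words in which all barred letters come first.
3. Prove a generalized Desnanot–Dodgson identity [FZ, Theorem 1.17] by representation theory.
4. Use that identity to check that (2) survives each move $\bar j\,i\to i\,\bar j$.

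Williams [W] adapted these techniques to Kac–Moody groups. There are also versions for reduced double Bruhat cells [BZ2, Theorem 4.8] and, using quasiminors, for $GL_n$ over a skew field [BR].

**What is new is the proof in Section 3, which needs none of the four stages.** It never changes the word or reduces to a special case. It uses no identity between minors and no auxiliary coordinates, and it quotes no result of [FZ] or of the other papers above. Its main step is the splitting (6), which gives all the required Gaussian decompositions at once. The exponents in (2) then come from a telescoping sum.

Two ideas have precedents. The first assertion of Lemma 2 is a matrix form of the uniqueness of minimal galleries. This underlies the reduction maps of [MR] and their two-sided version by Webster and Yakimov [WY]. A rank-one torus recursion like the one in Lemma 2 occurs for decorated flags in Shen and Weng [SW].

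Section 4, which is not needed for Theorem 1, shows that the same method also gives short proofs of the main consequences drawn in [FZ].

## 3. Proof of Theorem 1

### Tools

Write $C(w)=B_-wB_-$. We use three textbook facts about the Bruhat decomposition [H, §§28–29].

- **(B1)** $G$ is the disjoint union of the sets $N_-nN_-$ for $n\in\operatorname{Norm}_G(H)$. In particular, the cells $C(w)$ are disjoint.
- **(B2)** $B_-\cup C(s_i)$ is a subgroup, and $C(w)C(s_i)=C(ws_i)$ if $\ell(ws_i)>\ell(w)$.
- **(B3)** For any representative $\dot w$ of $w$, we have $BwB=(N\cap\dot wN_-\dot w^{-1})\,\dot wB$ and $C(w)=B_-\dot w\,(N_-\cap\dot w^{-1}N\dot w)$.

Multiplying $2\times2$ matrices gives, for $t\neq0$,

$$
x_i(t)=x_{\bar i}(t^{-1})\;t^{h_i}\,\bar s_i^{-1}\;x_{\bar i}(t^{-1})\ \in C(s_i).
\tag{3}
$$

Let $g\mapsto g^T$ be the anti-automorphism that fixes $H$ pointwise and exchanges $x_i(t)$ with $x_{\bar i}(t)$. Put $g^\sigma=(g^\theta)^{-1}$. Both $T$ and $\sigma$ are anti-automorphisms that fix $H$ pointwise and exchange $N$ with $N_-$. Hence both preserve $G_0$ and $[\,\cdot\,]_0$. Since $\bar s_i^{\,T}=\bar s_i^{\,\theta}=\bar s_i^{-1}$, we have $\overline w^{\,T}=\overline w^{\,-1}$ and $\overline w^{\,\sigma}=\overline{w^{-1}}$.

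Abbreviate $g_k=x_{i_k}(t_k)$. For $1\le k\le m+1$, put

$$
V_k=\overline{v_{<k}}^{\,\sigma}=\bar s_{|i_{k-1}|}^{\,\varepsilon_{k-1}}\cdots\bar s_{|i_1|}^{\,\varepsilon_1},
\qquad
U_k=\overline{u_{\ge k}}^{\,\sigma}=\bar s_{|i_k|}^{\,1-\varepsilon_k}\cdots\bar s_{|i_m|}^{\,1-\varepsilon_m}.
$$

For $k\le m$ and $i=|i_k|$, define an involution $\tau_k$ of the set $H$ by

$$
\tau_k(\mu)=s_i(\mu)\,t_k^{-h_i}=\mu\cdot(t_k\,\mu^{\alpha_i})^{-h_i}.
$$

### Step 1. A lemma

**Lemma 2.** *Let $L_k=V_k\,L_1\,g_1\cdots g_{k-1}$ for $1\le k\le m+1$. If $L_1$ and $L_{m+1}$ lie in $B_-$, then so does every $L_k$. Moreover, $[L_k]_0$ equals $[L_{k+1}]_0$ if $i_k$ is barred, and equals $\tau_k([L_{k+1}]_0)$ if $i_k$ is unbarred.*

*Proof.* We use descending induction, so assume $L_{k+1}\in B_-$. If $i_k$ is barred, then $L_k=L_{k+1}g_k^{-1}$ with $g_k\in N_-$, and both claims follow.

Now let $i_k=i$ be unbarred. Then

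$$
L_k\,x_i(t_k)=\bar s_i^{-1}L_{k+1},
\tag{4}
$$

so $L_k$ lies in the group $B_-\cup C(s_i)$. By (3) and (B2),

$$V_k^{-1}L_k=L_1g_1\cdots g_{k-1}\in C(v_{<k}).$$

If $L_k$ were in $C(s_i)$, the same element would lie in $C(v_{<k})C(s_i)=C(v_{<k+1})$, which is impossible. Hence $L_k\in B_-$.

By (3), the left side of (4) lies in $N_-\,[L_k]_0\,t_k^{h_i}\bar s_i^{-1}\,N_-$. The right side lies in $s_i([L_{k+1}]_0)\,\bar s_i^{-1}N_-$. So (B1) gives $[L_k]_0\,t_k^{h_i}=s_i([L_{k+1}]_0)$. ∎

### Step 2. Cutting the twist in two

By (B3), any $x\in G^{u,v}$ can be written as

$$
x=n_+\,\overline u\,b_+=b_-\,\overline{v^{-1}}^{\,-1}\,n_-,
\tag{5}
$$

where $b_+\in B$, $b_-\in B_-$, $n_+\in N\cap uN_-u^{-1}$ and $n_-\in N_-\cap v^{-1}Nv$. Therefore the Gaussian factors in (1) exist, and they are

$$[\overline u^{\,-1}x]_-=\overline u^{\,-1}x\,b_+^{-1},\qquad [x\,\overline{v^{-1}}]_+=b_-^{-1}x\,\overline{v^{-1}}.$$

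Substituting into (1) gives $x'^{\,\theta}=b_+x^{-1}b_-$, that is, $x'^{\,\sigma}=b_-^{-1}x\,b_+^{-1}$.

For $1\le k\le m+1$, put $X_k=\overline{u_{\ge k}}^{\,-1}x'\,\overline{v_{<k}}$. Apply $\sigma$, and cut the product $x=ag_1\cdots g_m$ after its first $k-1$ factors $g_l$:

$$
X_k^\sigma=\underbrace{V_k\,b_-^{-1}a\,g_1\cdots g_{k-1}}_{L_k}\ \cdot\ \underbrace{g_k\cdots g_m\,b_+^{-1}U_k^{-1}}_{R_k}.
\tag{6}
$$

By (5), the end terms are

$$
L_1=b_-^{-1}a,\qquad L_{m+1}=n_-,\qquad R_1=a^{-1}n_+,\qquad R_{m+1}=b_+^{-1}.
$$

So Lemma 2 applies to $L_1,\dots,L_{m+1}$. Since $R_k^T=U_k\,R_{m+1}^T\,g_m^T\cdots g_k^T$, it also applies to $R_{m+1}^T,\dots,R_1^T$. For this second application, the word is $\mathbf i$ read backwards with barred and unbarred letters exchanged.

Thus $L_k\in B_-$ and $R_k\in B$. Put $\lambda_k=[L_k]_0$ and $\rho_k=[R_k]_0$. We have shown that

$$
X_k\in G_0,\qquad [X_k]_0=\lambda_k\rho_k,\qquad \lambda_{m+1}=1,\qquad \rho_1=a^{-1}.
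\tag{7}
$$

Because $\tau_k$ is an involution, the two applications of the lemma also give

$$
(\lambda_k,\rho_k)=
\begin{cases}
(\tau_k(\lambda_{k+1}),\ \rho_{k+1})&\text{if }\varepsilon_k=1,\\
(\lambda_{k+1},\ \tau_k(\rho_{k+1}))&\text{if }\varepsilon_k=0.
\end{cases}
\tag{8}
$$

### Step 3. Telescoping

For $k\le m$, put $c_k=t_k\lambda_{k+1}^{\alpha_{|i_k|}}$ if $\varepsilon_k=1$, and $c_k=t_k\rho_{k+1}^{\alpha_{|i_k|}}$ if $\varepsilon_k=0$. Then $\tau_k$ acts in (8) as multiplication by $c_k^{-h_{|i_k|}}$. Also put $c_{m+j}=\rho_{m+1}^{-\omega_j}$, so that $\rho_{m+1}=\prod_jc_{m+j}^{-h_j}$.

In this step, $l$ ranges over $1,\dots,m+r$. Iterating (8) gives

$$
\lambda_k=\prod_{l\ge k,\ \varepsilon_l=1}c_l^{-h_{|i_l|}},
\qquad
\rho_k=\prod_{l\ge k,\ \varepsilon_l=0}c_l^{-h_{|i_l|}}.
$$

Substitute these into the definition of $c_k$ and into (7). Using $(c^{h_j})^{\alpha_i}=c^{a_{ji}}$ and $\frac12a_{ii}=1$, we get

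$$
t_k=\prod_l c_l^{\chi(k,l)\,a_{|i_l|,|i_k|}},
\qquad
a^{\omega_i}=\prod_{|i_l|=i}c_l^{1-\varepsilon_l},
\qquad
\Delta_k(x')=\prod_{l\ge k,\ |i_l|=|i_k|}c_l^{-1}.
\tag{9}
$$

The last formula includes $k=m+j$, where it reads $[X_{m+1}]_0^{\omega_j}=c_{m+j}^{-1}$. It implies that, for every $f:\{0,\dots,m+r\}\to\mathbb Z$ with $f(0)=0$,

$$
\prod_l c_l^{f(l)}=\prod_l\Delta_l(x')^{f(l^-)-f(l)}.
$$

Indeed, the exponent of $c_p$ on the right is the telescoping sum $\sum_{l\le p,\ |i_l|=|i_p|}\big(f(l)-f(l^-)\big)=f(p)$.

For $l\ge1$, take first $f(l)=\chi(k,l)\,a_{|i_l|,|i_k|}$ and then $f(l)=(1-\varepsilon_l)\,\delta_{|i_l|,i}$. We have $|i_{l^-}|=|i_l|$ when $l^->0$, while $\chi(k,0)=1-\varepsilon_0=0$. So the first two formulas in (9) become exactly (2). This proves Theorem 1. ∎

## 4. Consequences

The statements in this section are known. They are included to show that the machinery omitted above is not needed for the main applications either.

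### 4.1. The closed formula for $a$ and the inverse formula

By (7) and (8), $([X_k]_0[X_{k+1}]_0^{-1})^{\varepsilon_k}=\lambda_k\lambda_{k+1}^{-1}$. Hence

$$
\prod_{k=1}^{m+1}[X_k]_0^{\varepsilon_k-\varepsilon_{k-1}}=[X_1]_0^{-1}\lambda_1=a,
$$

which is the closed formula for $a$ given in [FZ]. The next formula is stated there without proof. It shows that the monomial transformation (2) is invertible [FZ, Theorem 1.10].

**Corollary 3.** *With $\omega=\omega_{|i_k|}$ and $l$ ranging over $1,\dots,m$,*

$$
\Delta_k(x')=a^{-uu_{\ge k}\omega}
\prod_{l<k,\ \varepsilon_l=0}t_l^{(u_{\ge l}^{-1}u_{\ge k}\omega)(h_{|i_l|})}
\prod_{l\ge k,\ \varepsilon_l=1}t_l^{(v_{<l+1}^{-1}v_{<k}\omega)(h_{|i_l|})}.
$$

*Proof.* Write $\tau_l(\mu)=s_{|i_l|}(\mu\,t_l^{h_{|i_l|}})$. Iterating (8) from $\lambda_{m+1}=1$ and from $\rho_1=a^{-1}$ gives

$$
v_{<k}(\lambda_k)=\prod_{l\ge k,\ \varepsilon_l=1}v_{<l+1}\big(t_l^{h_{|i_l|}}\big),
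\qquad
u_{\ge k}(\rho_k)=u^{-1}(a^{-1})\prod_{l<k,\ \varepsilon_l=0}u_{\ge l}\big(t_l^{h_{|i_l|}}\big).
$$

Apply the characters $v_{<k}\omega$ and $u_{\ge k}\omega$ respectively, and multiply. For $k>m$, use $\lambda_{m+1}$ and $\rho_{m+1}$. ∎

### 4.2. The twist is invertible

**Proposition 4** ([FZ, Theorem 1.6]). *If $x\in G^{u,v}$, then $x'\in G^{u^{-1},v^{-1}}$ and $(x')'=x$.*

*Proof.* Substituting (5) into $x'=(b_+x^{-1}b_-)^\theta$ gives

$$
x'=(\overline u^{\,-1}n_+\overline u)^\sigma\;\overline{u^{-1}}\;b_-^\theta
=b_+^\theta\;\overline v^{\,-1}\,\big(\overline{v^{-1}}^{\,-1}n_-\overline{v^{-1}}\big)^\sigma .
$$

These are decompositions of the form (5) for $(u^{-1},v^{-1})$, with $b_\pm$ replaced by $b_\mp^\theta$. Hence $(x')'=b_-\,x'^{\,\sigma}\,b_+=x$. ∎

### 4.3. Which elements can be factored

The function $\Delta^{\omega_j}$ is the diagonal matrix coefficient of a highest weight vector of weight $\omega_j$. So it is invariant on both sides under $\varphi_i(SL_2)$ for $i\ne j$. It also vanishes on $B_-wB$ unless $w\omega_j=\omega_j$, so $G_0$ is the set where all principal minors are nonzero.

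**Proposition 5** (cf. [FZ, Theorem 1.2] and [WY]). *The map $(a,t_1,\dots,t_m)\mapsto a\,x_{i_1}(t_1)\cdots x_{i_m}(t_m)$ is an isomorphism from $H\times(\mathbb C^\times)^m$ onto the open set*

$$\{x\in G^{u,v}:\Delta_l(x')\ne0\text{ for all }l\}.$$

*Proof.* The products lie in $G^{u,v}$ by (3), (B2) and their transposes. By Theorem 1 they lie in the stated open set, on which the formulas (2) are regular. It remains to prove surjectivity.

Let $x$ be in the open set. By the invariance just noted, $\Delta^{\omega_j}(X_k)=\Delta_l(x')$ for the least $l\ge k$ with $|i_l|=j$. Hence every $X_k$ lies in $G_0$, and we can write

$$X_k^\sigma=V_kb_-^{-1}xb_+^{-1}U_k^{-1}=L_kR_k,\qquad L_k\in N_-,\ R_k\in B.$$

Put $p_k=b_-V_k^{-1}L_k=xb_+^{-1}U_k^{-1}R_k^{-1}$. By (5), $X_1^\sigma=b_-^{-1}n_+$ and $X_{m+1}^\sigma=n_-b_+^{-1}$. So $p_1\in H$ and $p_{m+1}=x$. With $i=|i_k|$, the two expressions for $p_k$ give

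$$
p_k^{-1}p_{k+1}=L_k^{-1}\,\bar s_i^{-\varepsilon_k}L_{k+1}=R_k\,\bar s_i^{\,1-\varepsilon_k}R_{k+1}^{-1}.
$$

If $\varepsilon_k=1$, this element lies in $B_-s_iB_-\cap B=Hx_i(\mathbb C^\times)$. If $\varepsilon_k=0$, it lies in $B_-\cap Bs_iB=Hx_{\bar i}(\mathbb C^\times)$. Multiplying these elements and moving the torus factors to the left factors $x$. ∎

### 4.4. Total positivity

Let $H_{>0}$ be the set of $a\in H$ with all $a^{\omega_i}>0$. A *positive product* along a word $(j_1,\dots,j_n)$, reduced or not, is an element $a\,x_{j_1}(t_1)\cdots x_{j_n}(t_n)$ with $a\in H_{>0}$ and all $t_k>0$. The positive products form the totally nonnegative part $G_{\ge0}$.

The elements $x_i(t)$ and $x_{\bar j}(t')$ commute for $i\ne j$, and

$$x_i(t)\,x_{\bar i}(t')=x_{\bar i}(t'/d)\;d^{h_i}\,x_i(t/d),\qquad d=1+tt'.$$

By these relations and their images under $\theta$, the set of positive products along a word depends only on its barred and unbarred subwords. In particular, $G_{\ge0}\subset N_-H_{>0}N$.

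We use Lusztig's theorem [L, §2] that $G_{\ge0}\cap G^{u,v}$ is the set of positive products along any one double reduced word for $(u,v)$.

**Lemma 6.** *Let $y$ be a positive product along a word whose barred subword begins with a reduced word for $w$, and whose unbarred subword ends with a reduced word for $z^{-1}$. Then $\overline w^{\,-1}y\,\overline z\in N_-H_{>0}N$.*

*Proof.* We induct on $\ell(w)+\ell(z)$. The case $w=z=e$ was noted above. Transposition exchanges the roles of $w$ and $z$, so assume $w\ne e$.

Let $\bar i$ be the first barred letter, and write $w=s_iw_1$. Moving this letter to the front gives $y=x_{\bar i}(t)y_1$, where $t>0$ and $y_1$ is a positive product along the remaining word. A computation in $SL_2$ gives

$$\bar s_i^{-1}x_{\bar i}(t)=x_{\bar i}(-t^{-1})\,t^{h_i}x_i(t^{-1}).$$

Since $w_1^{-1}\alpha_i$ is a positive root, it follows that $\overline w^{\,-1}y\in N_-\,\overline{w_1}^{\,-1}\tilde y$, where $\tilde y=t^{h_i}x_i(t^{-1})\,y_1$. The positive product $\tilde y$ satisfies the hypothesis for $(w_1,z)$. ∎

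Trading an initial barred letter for an unbarred one is a known device; compare the reflection maps of [SW].

**Theorem 7** ([FZ, Theorems 1.7 and 1.11]). *Let $x\in G^{u,v}$, and let $\mathbf i^*$ be $\mathbf i$ read backwards. The following are equivalent:*

- *(a) $x\in G_{\ge0}$;*
- *(b) $\Delta_{k,\mathbf i^*}(x)>0$ for $1\le k\le m+r$;*
- *(c) $x'\in G_{\ge0}$.*

*Proof.* Assume (a). Then $x$ is a positive product along $\mathbf i$. Each $\Delta_{k,\mathbf i^*}(x)$ is a principal minor of some $\overline w^{\,-1}x\,\overline z$ as in Lemma 6, which gives (b).

Assume (b). Since $(x')'=x$, Proposition 5 shows that $x'$ factors along $\mathbf i^*$. Its parameters are positive by Theorem 1, which gives (c).

Finally, applying (a) ⇒ (c) to $x'$ gives (c) ⇒ (a). ∎

## References

- [BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.
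- [BR] A. Berenstein, V. Retakh, *Noncommutative double Bruhat cells and their factorizations*, arXiv:math/0407010.
- [BZ1] A. Berenstein, A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997), 128–166.
- [BZ2] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, arXiv:math/9912012.
- [FZ] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999), 335–380; arXiv:math/9802056.
- [GL] P. Galashin, T. Lam, *The twist for Richardson varieties*, arXiv:2204.05935.
- [GLS] C. Geiss, B. Leclerc, J. Schröer, *Generic bases for cluster algebras and the Chamber Ansatz*, arXiv:1004.2781.
- [H] J. E. Humphreys, *Linear Algebraic Groups*, Graduate Texts in Mathematics 21, Springer, 1975.
- [L] G. Lusztig, *Total positivity in reductive groups*, in: Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994, 531–568.
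- [MR] R. J. Marsh, K. Rietsch, *Parametrizations of flag varieties*, arXiv:math/0307017.
- [SW] L. Shen, D. Weng, *Cluster structures on double Bott–Samelson cells*, arXiv:1904.07992.
- [W] H. Williams, *Cluster ensembles and Kac–Moody groups*, arXiv:1210.2533.
- [WY] B. Webster, M. Yakimov, *A Deodhar-type stratification on the double flag variety*, arXiv:math/0607374.
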